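\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic Finite-Dimensionality and $c_0$]{Asymptotic
Finite-Dimensionality of an Operator Semigroup and Copies of $c_0$ in
the Bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a power bounded operator $T$ on a Banach space $X$, and
assume that $\liminf_n\rho(T^nx,K)\le\alpha<1$ on the unit ball for
some compact set $K$. Storozhuk showed that
$X_0=\{x\mid T^nx\to0\}$ has finite codimension if $X$ is reflexive or
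$\alpha<1/2$, but not in general. We obtain finite codimension for all
$\alpha<1$ as soon as $X^{**}$ does not contain $c_0$, or $c_0$ is not
a quotient of $X$. This covers $L_1$, all spaces of finite cotype, and
$L_\infty$, and extends to bounded $C_0$-semigroups. For separable
Banach lattices, considered with all equivalent norms, the condition
on $X^{**}$ is necessary as well as sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a linear operator on a complex Banach space $X$
with $C=\sup_{n\ge0}\|T^n\|<\infty$, and
$X_0=\{x\in X\mid T^nx\to0\}$. We write $B_X$ for the closed unit
ball, $\rho$ for the distance, and $\Gamma$ for the unit circle. The
space of convergent sequences is denoted by $c$, the unit vectors of a
sequence space by $e_k$, and $\mathbf 1=(1,1,\dots)$. ``Contains''
always refers to isomorphic copies.

\begin{definition}
The semigroup $(T^n)$ is {\it asymptotically finite-dimensional} if
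$\codim X_0<\infty$. It {\it satisfies condition $(*)$} if there are a
compact set $K\subset X$ and a number $\alpha<1$ such that
\[
\forall x\in B_X\quad \liminf_{n\to\infty}\rho(T^nx,K)\le\alpha.
\tag{$*$}
\]
\end{definition}

The second property does not imply the first. The following is a
countable version of Storozhuk's example \cite{S12}, in which $T$ is
multiplication by $z$ on $C(M)$ for a Kronecker set $M$.

\begin{example}\label{ex}
Using Kronecker's theorem, choose inductively multiplicatively
independent $\lambda_k\in\Gamma$ and integers $n_k$ as follows. The
points $(\lambda_1^n,\dots,\lambda_k^n)$, $k\le n\le n_k$, form a
$1/k$-net in $\Gamma^k$; moreover, $|\lambda_l-1|<4^{-l}$ for all $l$,
and $|\lambda_l-1|<1/(kn_k)$ for $l>k$. Define an isometry $D:c\to c$
by $(Dw)_k=\lambda_kw_k$. Let $w\in B_c$ have the limit
$w_\infty=\zeta|w_\infty|$, $\zeta\in\Gamma$. For each $k$ there is
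$n\in[k,n_k]$ such that $\lambda_l^nw_l$ is within $1/k$ of
$\zeta|w_l|$ for $l\le k$, and within $1/k$ of $w_l$ for $l>k$. Hence
\begin{equation}\label{half}
\liminf_{n\to\infty}\|D^nw-\tfrac12\zeta\mathbf 1\|\le\tfrac12 .
\end{equation}
So $D$ satisfies $(*)$ with $\alpha=1/2$, although $X_0=0$.
\end{example}

The study of such conditions began with the case
$\lim_n\rho(T^nx,K)=0$, where $X_0$ has a finite-dimensional invariant
complement. This is due to Lasota, Li, and Yorke \cite{LLY} for Markov
operators on $L_1$, and to Vu \cite{Vu} and Sine \cite{Si} in general.
Storozhuk \cite{S06} replaced the limit by the lower limit. Emel'yanov
and Wolff \cite{EW} obtained $\codim X_0<\infty$ from the version of
$(*)$ with the upper limit, and Emel'yanov \cite[1.3.33]{Em} asked
whether $(*)$ itself suffices.

Storozhuk answered affirmatively for reflexive $X$
\cite[Theorem~2.3]{S09}. Later he showed that the answer is positive
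in every space if $\alpha<1/2$, and negative in general if
$\alpha\ge1/2$ \cite{S11,S12}. To our knowledge, these are the
strongest earlier results. They determine the critical constant, but
do not tell in which nonreflexive spaces the answer is positive. In
particular, they do not settle the case of $L_1$, where the subject
originated.

We prove that {\it $(*)$ implies $\codim X_0<\infty$ whenever $X^{**}$
does not contain $c_0$, and also whenever $c_0$ is not a quotient of
$X$} (Theorem~\ref{main}). Reflexive spaces meet both hypotheses;
$L_1$, the trace class, and the James space meet the first; $L_\infty$
meets the second.

The proof in \cite{S09} rests on the mean ergodic theorem, which is
not available in this generality. We work instead with the set $E$ of
unimodular eigenvalues of $T^*$. In Section~2 we show that $E$ is a
compact null set, and that it is infinite if $\codim X_0=\infty$.
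Section~3 contains the main step: every infinite compact null set in
the circle contains a sequence whose longer sums all avoid the set. In
Section~4 this sequence yields a complemented copy of $l_1$ in $X^*$.

In Section~5 we prove the converse for separable Banach lattices:
{\it if $X^{**}$ contains $c_0$, then $X$ with a suitable equivalent
norm carries a counterexample with $\alpha=1/2$}
(Theorem~\ref{lattice}). Up to isomorphism, this answers Emel'yanov's
question for every space of this class, and so for every space with an
unconditional basis.

\section{Complete Trajectories of the Adjoint Operator}

\begin{definition}
A {\it trajectory} is a sequence $F=(f_n)_{n\in\ZZ}$ in $X^*$ such
that $T^*f_{n+1}=f_n$ for all $n$ and $\|F\|:=\sup_n\|f_n\|<\infty$.
\end{definition}

Trajectories form a Banach space $\mathcal N$. Their use in stability
theory is well known; see \cite{Vu93}. In Sections 2--4, condition
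$(*)$ enters only through the next lemma, a dual counterpart of
\cite[Lemma~2.1]{S09}.

\begin{lemma}\label{key}
If $T$ satisfies $(*)$, then there are $a_1,\dots,a_r\in X$ and
$h<\infty$ such that
\begin{equation}\label{K}
\forall F\in\mathcal N\quad
\|F\|\le h\limsup_{n\to+\infty}\max_j|f_n(a_j)|.
\end{equation}
\end{lemma}

\begin{proof}
Take $\beta\in(\alpha,1)$ and a finite $(\beta-\alpha)/2$-net
$a_1,\dots,a_r$ for $K$. Given $x\in B_X$, there are arbitrarily large
$m$ with $\min_j\|T^mx-a_j\|<\beta$. For these $m$ and any $n$,
\[
|f_n(x)|=|f_{n+m}(T^mx)|\le\max_j|f_{n+m}(a_j)|+\beta\|F\|.
\]
This gives \eqref{K} with $h=1/(1-\beta)$.
\end{proof}

Put $E=\{\lambda\in\Gamma\mid\ker(T^*-\lambda)\ne0\}$. If
$T^*f=\lambda f$ and $\lambda\in\Gamma$, then $(\lambda^{-n}f)$ is a
trajectory, so
\begin{equation}\label{eig}
\|f\|\le h\max_j|f(a_j)|.
\end{equation}
In particular, $\dim\ker(T^*-\lambda)\le r$. The sets
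\[
Z_j=\{(\lambda,f)\in\Gamma\times X^*\mid T^*f=\lambda f,\ f(a_j)=1,\
\|f\|\le h\}
\]
are compact when $X^*$ has the weak$^*$ topology. Let $E_j$ be the
projection of $Z_j$ to $\Gamma$. By \eqref{eig},
$E=E_1\cup\dots\cup E_r$; thus $E$ is compact.

\begin{lemma}\label{null}
Suppose that \eqref{K} holds. Then $E$ has Lebesgue measure zero. If
$E$ is finite, then $\codim X_0<\infty$.
\end{lemma}

\begin{proof}
The projection $Z_j\to E_j$ is a continuous surjection of compact
spaces. Hence Lebesgue measure restricted to $E_j$ is the image of a
positive Radon measure $\sigma$ on $Z_j$. The formula
$f_n(x)=\int\lambda^{-n}f(x)\,d\sigma(\lambda,f)$ defines a
trajectory. For fixed $x$, the numbers $f_n(x)$ are the Fourier
coefficients of an absolutely continuous measure on $\Gamma$, and so
tend to zero. By \eqref{K} the trajectory vanishes. But $f_0(a_j)$ is
the measure of $E_j$. This proves the first assertion.

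The shift $(UF)_n=f_{n-1}=T^*f_n$ is an invertible isometry of
$\mathcal N$. If $\lambda\in\operatorname{Sp}(U)$, then
$\lambda\in\Gamma$ and there are norm-one trajectories $F^i$ with
$\|UF^i-\lambda F^i\|\to0$. By \eqref{K}, after shifting each $F^i$ we
have $\max_j|f^i_0(a_j)|>1/(2h)$. A weak$^*$ cluster point of
$(f_0^i)$ is then a nonzero element of $\ker(T^*-\lambda)$. Thus
$\operatorname{Sp}(U)\subset E$.

Let $E$ be finite. By Gelfand's theorem, an invertible isometry with
one-point spectrum is a multiple of the identity. So the Riesz
decomposition represents $\mathcal N$ as the sum of the spaces
$\ker(U-\lambda)\cong\ker(T^*-\lambda)$, $\lambda\in E$, and
$\dim\mathcal N<\infty$.

It remains to show that for each $x\notin X_0$ there is a trajectory
with $f_0(x)\ne0$. Power boundedness gives
$\delta=\inf_m\|T^mx\|>0$. Choose norm-one $g_m\in X^*$ with
$g_m(T^mx)\ge\delta$, and let $f_n$ be the weak$^*$ limit of
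$(T^*)^{m-n}g_m$ as $m\to\infty$ along a fixed free ultrafilter. Then
$(f_n)$ is a trajectory and $f_0(x)\ge\delta$.
\end{proof}

\section{Sums That Avoid a Null Set}

In this section the circle is written additively, as
$\TT=\mathbb R/\ZZ$. For $x\in\TT$, $|x|$ is the distance to $0$, and
$\ZZ_N\subset\TT$ is the subgroup of order $N$. We write
$kB=B+\dots+B$ ($k$ summands). The {\it energy} $\mathcal E(A)$ of a
finite set $A$ is the number of solutions of $a-b=a'-b'$ in $A$.

We use three standard facts on finite nonempty subsets of an abelian
group; see \cite[Chapters 2 and 6]{TV}.

\smallskip
{\it The Balog--Szemer\'edi--Gowers theorem.} For each $\kappa>0$
there is $L$ such that every $A$ with $\mathcal E(A)\ge\kappa|A|^3$
has a subset $B$ with $|B|\ge|A|/L$ and $|B+B|\le L|B|$.

{\it The Pl\"unnecke--Ruzsa inequality.} If $|B+B|\le L|B|$, then
$|kB-lB|\le L^{k+l}|B|$.

{\it Ruzsa's covering lemma.} If $|S+B|\le M|B|$, then
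$S\subset B-B+F$ for some $F$ with $|F|\le M$.
\smallskip

The first of these was applied to sum-avoiding subsets of finite sets
in \cite{SSV,TV16}. The next proof also uses a simple instance of the
principle that a closed approximate subgroup is locally a group;
cf.~\cite{Ma}.

\begin{lemma}\label{energy}
Let $A_i\subset\TT$ be finite sets whose uniform probability measures
converge weak$^*$ to a nonatomic measure $\nu$ supported on a compact
null set. Then $\mathcal E(A_i)=o(|A_i|^3)$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $B_i\subset A_i$ with
$|B_i|\ge|A_i|/L$ and $|B_i+B_i|\le L|B_i|$. Put $\Delta_i=B_i-B_i$.
Since $|4\Delta_i+B_i|\le L^9|B_i|$, we have
$4\Delta_i\subset\Delta_i+F_i$ with $|F_i|\le L^9$. Pass to a
subsequence along which $\Delta_i\to\Delta$ and $F_i\to F$ in the
Hausdorff metric, and the uniform probability measures $\mu_i$ on
$B_i$ converge to some $\mu$. Then $\mu\le L\nu$, the set $F$ is
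finite, $\Delta$ is compact and symmetric, and
$4\Delta\subset\Delta+F$. The support of $\mu$ is infinite and
$\Delta$ includes its difference set. Hence $0$ is a nonisolated point
of $\Delta$.

Put $G=2\Delta$. Choose $\eta\in(0,1/4)$ so that $(-\eta,\eta)$ meets
only those sets $\Delta+f$, $f\in F$, that contain $0$. For these we
have $f\in\Delta$, and therefore $(G+G)\cap(-\eta,\eta)\subset G$. So,
together with any $x\in(0,\eta)$, the set $G$ contains all multiples
$x,2x,\dots$ smaller than $\eta$. As $x$ can be arbitrarily small and
$G$ is closed, $[0,\eta]\subset G$.

Let $J$ be an open arc of length $\varepsilon<\eta$. For large $i$,
the set $2\Delta_i$ has points within $\varepsilon/2$ of each multiple
of $2\varepsilon$ in $[0,\eta]$. This gives at least
$\eta/(2\varepsilon)$ disjoint translates of $B_i\cap J$ inside
$3B_i-2B_i$. Hence
$\mu(J)\le\liminf_i\mu_i(J)\le2L^5\varepsilon/\eta$. Thus the
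probability measure $\mu$ is absolutely continuous, although it is
supported on a null set.
\end{proof}

\begin{theorem}\label{sums}
Let $E\subset\TT$ be an infinite compact null set. There are $p\in E$
and nonzero $x_k\to0$ such that $p+x_k\in E$ for all $k$, while
\begin{equation}\label{avoid}
p+\sum_k\varepsilon_kx_k\notin E
\end{equation}
for every finite sequence $\varepsilon_k\in\{-1,0,1\}$ with at least
two nonzero terms.
\end{theorem}

\begin{proof}
In place of \eqref{avoid} it is enough to obtain, for all choices of
signs,
\begin{equation}\label{two}
p\pm x_j\pm x_k\notin E\qquad(j<k).
\end{equation}
Indeed, we may then pass to a subsequence for which $\sum_{l>k}|x_l|$
is smaller than all the distances $\rho(p\pm x_j\pm x_k,E)$, $j<k$.

There are three cases: (a) $E$ is countable; (b) the discretizations
of some part of $E$ concentrate at a point; (c) no such concentration
occurs.

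\medskip
(a) If $E$ is countable, its derived set $E'$ is nonempty, compact,
and countable, and so has an isolated point $p$. Take nonzero
$x_k\to0$ with $p+x_k\in E$ and $p\pm x_k\notin E'$. Each point
$p\pm x_j$ has a punctured neighborhood disjoint from $E$. Hence a
subsequence satisfies \eqref{two}.

\medskip
From now on $E$ is uncountable. Let $P$ be its perfect kernel, so that
$E\setminus P$ is countable. Call a nonempty relatively clopen subset
of $P$ a {\it portion}. Portions are uncountable, and they form a base
for the topology of $P$, since $P$ includes no arc. For a prime $N>3$,
call the arcs $[a,a+1/N)$, $a\in\ZZ_N$, {\it cells}. For a portion
$V$, let $V_N\subset\ZZ_N$ be the set of left endpoints of the cells
that meet $V$, and let $\nu_{V,N}$ be the uniform probability measure
on $V_N$. As $N\to\infty$ we have $|V_N|\to\infty$, and all weak$^*$
cluster points of $\nu_{V,N}$ are supported on $V$.

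\medskip
(b) Suppose that, for some portion $V$, some cluster point $\nu$ has
an atom $p$, of mass $\theta$. Choose a closed arc $J$ centered at $p$
with $J\cap P\subset V$ and $\nu(J\setminus\{p\})<\theta/10$. We claim
that, for every finite $S\subset\operatorname{int}J\setminus\{p\}$,
there are arbitrarily small $x\ne0$ such that $p+x\in P$ and
$q\pm x\notin E$ for all $q\in S$. Applying the claim successively to
$S=\{p\pm x_j\mid j<k\}$ gives \eqref{two}.

Let $\delta$ be so small that the closed arcs of radius $2\delta$
about the points of $S$ are disjoint and lie in $J\setminus\{p\}$.
Consider the cells that meet $V$. For a suitable $N>1/\delta$, more
than $\theta|V_N|/2$ of them lie in $(p-\delta,p+\delta)$, and fewer
than $\theta|V_N|/10$ lie in the arcs about $S$. Pick one point
$p+x\in V$ in each cell of the first kind. If $q\pm x\in P$ for some
$q\in S$, then $q\pm x$ belongs to a cell of the second kind. Such a
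cell determines $q$, and arises from at most two of the chosen $x$ for
each sign. Since $4/10<1/2$, one of the chosen $x$ satisfies
$q\pm x\notin P$ for all $q\in S$. This is an open condition on $x$.
Moving $p+x$ slightly within $P$, we also avoid the countably many $x$
for which $x=0$ or some $q\pm x$ is in $E\setminus P$. The claim
follows.

\medskip
(c) Suppose that all cluster points are nonatomic, for all portions.
By Lemma~\ref{energy},
\begin{equation}\label{small}
\mathcal E(V_N)=o(|V_N|^3)\quad\text{for every portion }V.
\end{equation}
A {\it word} in a set $S\subset P$ is a sum $\sum m_ip_i$, where the
$p_i\in S$ are distinct, the $m_i$ are integers of which at least two
are nonzero, $\sum m_i=1$, and $\sum|m_i|\le5$. Call $S$ {\it free} if
no word in $S$ belongs to $E$. It suffices to find an infinite compact
free set. Indeed, let $p$ be one of its accumulation points, and let
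$p+x_k\ne p$ be distinct points of the set tending to $p$. Then all
the sums in \eqref{two} are words.

We first show that {\it if $S=\{p_1,\dots,p_n\}$ is free and
$\delta>0$, then some point of $S$ can be replaced by two points
within $\delta$ of it so as to give a free set of $n+1$ points}.

We may assume that all words in $S$ are farther than $5\delta$ from
$E$. Choose disjoint portions $W^i\ni p_i$ of diameter less than
$\delta$, and put $W=\bigcup W^i$. Take $\gamma>0$ such that every
point of $P$ within $\gamma$ of $W$ lies in $W$. Partition each $W^i$
into finitely many portions of diameter less than $\gamma/3$. One of
these portions, $V$, satisfies $|V_N|\ge\kappa|W_N|$ for some
$\kappa>0$ and infinitely many primes $N$; we consider only these $N$.
Renumbering, assume that $V\subset W^1$. We will replace $p_1$ by
distinct $u,v\in V$.

Consider a word $mu+m'v+\sum_{i\ge2}m_ip_i$. If the vector
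$(m+m',m_2,\dots,m_n)$ has at least two nonzero entries, then the word
is within $5\delta$ of a word in $S$, and so is not in $E$. Otherwise
the word is $u+m'(v-u)$ or $p_i+m(u-v)$. In both cases it is within
$\gamma$ of $W$ and has the form
\begin{equation}\label{form}
mu+m'v+t,\qquad 1\le|m|,|m'|\le3,\quad t\in\{0,p_2,\dots,p_n\}.
\end{equation}
So it is enough to keep the finitely many sums \eqref{form} out of $W$
and out of $E\setminus P$.

For each $a\in V_N$ pick $u_a\in V$ in the cell of $a$. Fix $m,m',t$.
If $mu_a+m'u_b+t\in W$, then $ma+m'b$ is within $7/N$ of $W_N-t$; at
most $15|W_N|$ elements of $\ZZ_N$ have this property. Let $s(d)$ be
the number of representations of $d$ as a difference of two elements
of $V_N$. Multiplication by $m$ or by $m'$ permutes $\ZZ_N$. Hence the
equation $ma+m'b=ma'+m'b'$ has
\[
\sum_{d\in\ZZ_N}s(d/m)\,s(d/m')\le\sum_{d\in\ZZ_N}s(d)^2
=\mathcal E(V_N)
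\]
solutions in $V_N$. By the Cauchy--Schwarz inequality and
\eqref{small}, the number of pairs $(a,b)$ with $mu_a+m'u_b+t\in W$ is
at most
\[
\bigl(15|W_N|\,\mathcal E(V_N)\bigr)^{1/2}=o(|V_N|^2).
\]
Consequently, there are distinct $u,v\in V$ for which no sum
\eqref{form} is in $W$. This persists when $u$ moves slightly within
$V$, and only countably many $u$ put one of these sums into
$E\setminus P$. The assertion in italics is proved.

Start with a singleton $S_1\subset P$, which is free. Given a free set
$S_n$ of $n$ points, choose $\delta_n\le\delta_{n-1}/2$ (with
$\delta_0=1$) so that the points of $S_n$ are more than $4\delta_n$
apart and the words in $S_n$ are farther than $10\delta_n$ from $E$.
Construct $S_{n+1}$ with $\delta=\delta_n$. The sets $S_n$ converge to
a compact set $S\subset P$, whose Hausdorff distance from $S_n$ is at
most $2\delta_n$. Hence $|S|\ge n$ for all $n$. For large $n$, the
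distinct points occurring in a given word in $S$ are within
$2\delta_n$ of distinct points of $S_n$. That word is then within
$10\delta_n$ of a word in $S_n$. Thus $S$ is free.
\end{proof}

\section{Asymptotic Finite-Dimensionality in the Nonreflexive Case}

\begin{theorem}\label{structure}
Suppose that $T$ satisfies $(*)$ and $\codim X_0=\infty$. Then there
are bounded operators $Q:X\to c_0$ and $R:X^*\to l_1$ such that $RQ^*$
is the identity of $l_1$.
\end{theorem}

\begin{proof}
Identify $\TT$ with $\Gamma$ by means of $\chi(t)=\exp(2\pi it)$. By
Lemmas \ref{key} and \ref{null}, $E$ is an infinite compact null set.
Take $p$ and $x_k$ from Theorem~\ref{sums}. Since $p\in E$, no
nontrivial sum $\sum\varepsilon_kx_k$, $\varepsilon_k\in\{-1,0,1\}$,
is zero. In particular, the $x_k$ are distinct.

Passing to a subsequence, assume that all $p+x_k$ lie in the same
$E_j$, and put $a=a_j$. Choose $\varphi_k\in X^*$ with
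\[
T^*\varphi_k=\chi(p+x_k)\varphi_k,\qquad\varphi_k(a)=1,\qquad
\|\varphi_k\|\le h.
\]
We may also assume that $\lim_k\varphi_k(a_i)$ exists for each $i$.
All weak$^*$ cluster points of $(\varphi_k)$ lie in
$\ker(T^*-\chi(p))$ and agree on $a_1,\dots,a_r$. By \eqref{eig} they
coincide. Thus $\varphi_k$ converges weak$^*$ to some
$\varphi\in\ker(T^*-\chi(p))$. Put
$Qx=(\varphi_k(x)-\varphi(x))_k\in c_0$.

Let $\Lim$ be a Banach limit. For $g\in X^*$ and $t\in\TT$, put
\[
\widehat g(t)=\Lim_n\chi(-nt)\,g(T^na).
\]
The functional $x\mapsto\Lim_n\chi(-nt)g(T^nx)$ belongs to
$\ker(T^*-\chi(t))$. Therefore $\widehat g$ vanishes outside $E$.

We now use Riesz products, as in the theory of Sidon sets
\cite[\S5.7]{Ru}. For $\zeta_1,\dots,\zeta_m\in\Gamma$, put
\[
w(n)=\prod_{k=1}^m\bigl(1+\operatorname{Re}(\zeta_k\chi(-nx_k))\bigr)
\ge0.
\]
Since $\Lim_n\chi(nt)=0$ for $t\ne0$, expanding the product gives
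$\Lim_n w(n)=1$. By \eqref{avoid}, the same expansion gives
\[
\Lim_nw(n)\chi(-np)g(T^na)=\widehat g(p)
+\frac12\sum_{k=1}^m\zeta_k\widehat g(p+x_k)
+\frac12\sum_{k=1}^m\bar\zeta_k\widehat g(p-x_k).
\]
The left side has modulus at most $C\|a\|\|g\|$. Replace each
$\zeta_k$ by $z\zeta_k$, multiply by $\bar z$, and average over
$z\in\Gamma$. Only the middle term on the right survives. As the
$\zeta_k$ and $m$ are arbitrary,
\[
\sum_{k=1}^\infty|\widehat g(p+x_k)|\le2C\|a\|\|g\|.
\]
So $Rg=(\widehat g(p+x_k))_k$ defines a bounded operator into $l_1$.
Finally, $R\varphi_k=e_k$ and $R\varphi=0$, whence
$RQ^*e_k=R(\varphi_k-\varphi)=e_k$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $X^{**}$ does not contain $c_0$, or that no quotient of
$X$ is isomorphic to $c_0$. If $T$ satisfies $(*)$, then
$\codim X_0<\infty$.
\end{theorem}

\begin{proof}
Otherwise take $Q$ and $R$ from Theorem~\ref{structure}. Since
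$Q^{**}R^*=I$, the operator $R^*$ embeds $l_\infty$ into $X^{**}$.
Since $Q^*$ is bounded below, $Q$ maps $X$ onto $c_0$. So both
hypotheses fail.
\end{proof}

The first hypothesis holds for all spaces of finite cotype, because
cotype passes to the bidual by local reflexivity. These include all
subspaces of $L_1(\mu)$ and all preduals of von Neumann algebras. It
also holds if $X^{**}$ is separable, since a dual space that contains
$c_0$ contains $l_\infty$. The second hypothesis holds for
Grothendieck spaces, such as $L_\infty(\mu)$, since all operators from
them to $c_0$ are weakly compact.

\begin{remark}
Both theorems are valid for a bounded $C_0$-semigroup $(T_t)$ that
satisfies $(*)$ with the lower limit taken over real $t\to\infty$. The
operator $T=T_1$ has the same space $X_0$, so we need only verify
\eqref{K} for it. Extend a trajectory of $T$ to real times by
$f_t=T_{n-t}^*f_n$, $n\ge t$. The proof of Lemma~\ref{key} gives
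\[
\|F\|\le h\limsup_{t\to+\infty}\max_j|f_t(a_j)|
\le h\limsup_{n\to+\infty}\max_{a\in K'}|f_n(a)|,
\]
where $K'=\{T_sa_j\mid0\le s\le1,\ j\le r\}$ is compact. Replacing
$K'$ by a finite $1/(2h)$-net, we get \eqref{K} with the constant
$2h$.
\end{remark}

\section{The Converse for Banach Lattices}

Here $D$ and $\lambda_k$ are as in Example~\ref{ex}. We transfer this
example to other spaces by lifting $D$.

\begin{lemma}\label{lift}
Let $Q:X\to c$ be a bounded operator whose range includes all
eventually constant sequences. Suppose that $QT=DQ$ and, for some
$M>0$,
\[
\forall x\in X\quad\limsup_{m\to\infty}\|T^mx\|\le M\|Qx\|.
\]
Then $\codim X_0=\infty$, and in some equivalent norm $T$ satisfies
$(*)$ with $\alpha=1/2$.
\end{lemma}

\begin{proof}
Since $D$ is an isometry, $X_0\subset\ker Q$, and so
$\codim X_0=\infty$. Choose $a$ with $Qa=\mathbf 1$ and put
\[
\|x\|'=\max\Bigl\{\|Qx\|,\ \frac{\|x\|}{2M+\|a\|}\Bigr\},\qquad
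K=\{\tfrac12\zeta a\mid\zeta\in\Gamma\}.
\]
Let $\|x\|'\le1$, and take $\zeta$ from \eqref{half} for $w=Qx$. We
have $\limsup_n\|T^nx-\frac12\zeta a\|\le M+\frac12\|a\|$. Together
with \eqref{half}, this gives
$\liminf_n\|T^nx-\frac12\zeta a\|'\le\frac12$.
\end{proof}

We recall some facts on real Banach lattices; see \cite{AB} and
\cite[\S2.4]{MN}. A lattice that does not contain $c_0$ is a
projection band in its bidual and has order continuous norm. In such a
lattice, order intervals are weakly compact, every band is a
projection band, and disjoint functionals have disjoint carriers.
Also, $\sum_kB_kx$ converges in norm for any pairwise disjoint band
projections $B_k$. Finally, if the dual of a Banach lattice $Z$
contains $c_0$, then $Z$ has a disjoint positive sequence equivalent
to the unit vector basis of $l_1$.

\begin{lemma}\label{array}
Let $X$ be a Banach lattice such that $X^{**}$ contains $c_0$ but $X$
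does not. There are pairwise disjoint band projections $B_k$, norm-one
positive functionals $g_k=g_kB_k$ $(k\ge0)$, and pairwise disjoint
positive vectors $u_{n,k}\in B_kX$ $(n\ge1$, $0\le k\le n)$ such that
\[
g_k(u_{n,k})=1,\qquad
\sup_n\Bigl\|\sum_{k=0}^nu_{n,k}\Bigr\|<\infty.
\]
\end{lemma}

\begin{proof}
The hypotheses pass to the real part of $X$, so we assume that $X$ is
real. Take disjoint positive norm-one $g_k\in X^*$ equivalent to the
basis of $l_1$, and let $B_k$ be the projections onto their carriers.
Then $g_k(x)=g_k(B_kx)\to0$ for each $x\in X$.

By the Hahn--Banach theorem, some element of $X^{**}$ equals $1$ at
every $g_k$. Write its modulus as $x+z$, where $x\in X_+$ and $z\ge0$
is disjoint from $X$. After discarding finitely many $g_k$, we have
$z(g_k)>1/2$ for all $k$. Take a net $x_\tau\in X_+$,
$\|x_\tau\|\le\|z\|$, converging weak$^*$ to $z$. If $w\in X_+$, then
each weak cluster point of the net $x_\tau\wedge w\in[0,w]$ lies in
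$X\cap[0,z]=\{0\}$. Hence $(x_\tau-w)^+=x_\tau-x_\tau\wedge w$ also
converges weak$^*$ to $z$. We can therefore choose inductively
$x_n\in X_+$, $\|x_n\|\le\|z\|$, with
\[
g_k\Bigl(\Bigl(x_n-4^n\sum_{i<n}x_i\Bigr)^+\Bigr)>\frac12
\qquad(0\le k\le n).
\]
Apply the standard disjointification \cite{AB}:
\[
y_n=\Bigl(x_n-4^n\sum_{i<n}x_i-2^{-n}\sum_{i\ge1}2^{-i}x_i\Bigr)^+ .
\]
For $m>n$ we have $y_n\le(x_n-4^{-m}x_m)^+$ and
$y_m\le4^m(x_n-4^{-m}x_m)^-$, so the $y_n$ are disjoint. There is
$n_0$ such that $g_k(y_n)>1/4$ whenever $n>n_0$ and $k\le n$. Put
$u_{n,k}=B_ky_{n+n_0}/g_k(y_{n+n_0})$. Then
$\|\sum_{k\le n}u_{n,k}\|\le4\|z\|$.
\end{proof}

\begin{theorem}\label{lattice}
For a separable Banach lattice $X$, the following are equivalent:

{\rm(i)} $X^{**}$ does not contain $c_0$;

{\rm(ii)} in every equivalent norm, every power bounded operator
satisfying $(*)$ has $\codim X_0<\infty$;

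{\rm(iii)} the same holds for the operators satisfying $(*)$ with
$\alpha=1/2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, (i) implies (ii), and (ii) trivially implies
(iii). Let $X^{**}$ contain $c_0$. It suffices to find $T$ and $Q$ as
in Lemma~\ref{lift}. If $X$ contains $c_0$, then $X\cong c\oplus Z$ by
Sobczyk's theorem, and we take $T=D\oplus0$ and the projection $Q$
onto $c$. Otherwise Lemma~\ref{array} applies. We construct in turn
(a) the operator $Q$, (b) a commuting family of projections, and (c)
the operator $T$.

\medskip
(a) For $n\ge1$, let $H_n$ be the projection onto the band generated
by all $u_{m,k}$ with $m\ge n$ and all $B_kX$ with $k>n$. The $H_n$
decrease. They tend to zero strongly, being dominated by the tails of
two series of disjoint band projections. Also, $H_nu_{n,k}=u_{n,k}$
and $H_{n+1}u_{n,k}=0$. For $k,n\ge1$ put
\[
\psi_k=g_k+g_0(I-H_k),\qquad Qx=(\psi_k(x))_{k\ge1},\qquad
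U_nw=w_\infty u_{n,0}+\sum_{k=1}^nw_ku_{n,k}.
\]
Since $\psi_k(x)\to g_0(x)$, the operator $Q$ maps $X$ to $c$. The
operators $U_n:c\to X$ are uniformly bounded. For $k\ge1$ we have
\begin{equation}\label{QB}
QB_kx=g_k(x)e_k\quad(x\in X),\qquad
\psi_k=g_k\ \text{ on }H_kX.
\end{equation}
Moreover, $Qu_{n,0}=\mathbf 1-e_1-\dots-e_n$. Hence $QU_nw=w$ whenever
$w_k$ is constant for $k>n$, and $Q$ has the required range. In
particular, this applies to $w=Q(I-H_n)x$, since then
$w_k=g_0((I-H_n)x)$ for $k>n$.

\medskip
(b) Put
\[
A_n=H_n+U_nQ(I-H_n),\qquad \Pi_k=B_kA_k\qquad(n,k\ge1),
\]
and let $M$ bound all $\|U_n\|$ and $\|A_n\|$. By (a),
\begin{equation}\label{QA}
QA_n=Q,\qquad\limsup_{n\to\infty}\|A_nx\|\le M\|Qx\|.
\end{equation}
The operator $A_n$ is a projection onto $H_nX$, so $A_nA_m=A_m$ for
$m\ge n$. For $m>n$ we have $H_mA_n=H_m$. As
$A_m=(I-U_mQ)H_m+U_mQ$, this and \eqref{QA} give $A_mA_n=A_m$. Thus
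$A_mA_n=A_{\max(m,n)}$.

Let $n\ge k$ and $x\in H_kX$. Then $(I-H_n)x\in H_kX$. By \eqref{QB},
both $A_nB_kx$ and $B_kA_nx$ equal $B_kH_nx+g_k((I-H_n)x)u_{n,k}$.
Since $A_kX=H_kX$ and $\Pi_kX\subset H_kX$, we obtain
\begin{equation}\label{comm}
A_n\Pi_k=\Pi_kA_n=B_kA_{\max(n,k)}\qquad(n,k\ge1).
\end{equation}
Consequently, $\Pi_k\Pi_l=B_kB_lA_{\max(k,l)}$ is $\Pi_k$ for $k=l$
and is zero otherwise. By \eqref{QB} and \eqref{QA},
$Q\Pi_kx=\psi_k(A_kx)e_k=\psi_k(x)e_k$.

\medskip
(c) Define
\[
S=\sum_{n\ge1}2^{-n}A_n,\qquad
\Lambda=I+\sum_{k\ge1}(\lambda_k-1)\Pi_k,\qquad T=\Lambda S.
\]
The operators $S$ and $\Lambda$ commute, $QS=Q$, and $Q\Lambda=DQ$.
So $QT=DQ$. By (b),
\[
\Lambda^m=I+\sum_k(\lambda_k^m-1)\Pi_k,\qquad
S^m=\sum_ns_{m,n}A_n,
\]
where $s_{m,n}=(1-2^{-n})^m-(1-2^{1-n})^m\ge0$. Note that
$\sum_ns_{m,n}=1$ and $\sum_{n<k}s_{m,n}=(1-2^{1-k})^m\le2^{k-1}/m$.
By \eqref{comm},
\[
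\Lambda^mA_n=\Bigl(I+\sum_{k=1}^n(\lambda_k^m-1)B_k\Bigr)A_n
+\sum_{k>n}(\lambda_k^m-1)\Pi_k .
\]
The operator in large parentheses preserves the modulus of every
vector, and so is an isometry. As $|\lambda_k^m-1|\le m4^{-k}$, we get
$\|\Lambda^mA_n\|\le M(1+m\sum_{k>n}4^{-k})$. Therefore
\[
\sum_ns_{m,n}\|\Lambda^mA_n\|
\le M\Bigl(1+\sum_k4^{-k}2^{k-1}\Bigr)\le2M,
\]
and each single term of the sum on the left tends to zero as
$m\to\infty$. Now $T^mx=\sum_ns_{m,n}(\Lambda^mA_n)A_nx$. Hence $T$ is
power bounded and, by \eqref{QA},
\[
\limsup_{m\to\infty}\|T^mx\|\le2M\limsup_{n\to\infty}\|A_nx\|
\le2M^2\|Qx\|.
\]
Lemma~\ref{lift} shows that (iii) fails.
\end{proof}

\begin{example}
The lattice $X=(\sum_n l_\infty^n)_{l_1}$ is a separable dual space
with the Schur property, and so does not contain $c_0$. For each $k$,
take the weak$^*$ limit in $X^{**}$ of the $k$th unit vector of
$l_\infty^n$ as $n\to\infty$ along a fixed free ultrafilter. These
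limits span $c_0$. So $X$ carries a counterexample after renorming.
Thus $X^{**}$ cannot be replaced by $X$ in Theorem~\ref{main}.
\end{example}

\begin{remark}
The implication (ii)$\Rightarrow$(i) does not extend to all separable
spaces, and we do not claim a characterization for them. Let $X$ be
the complexified Argyros--Haydon space \cite{AH}. It does not contain
$c_0$, its bidual is isomorphic to $l_\infty$, and every operator on
it is a compact perturbation of some $\mu I$. If such an operator $T$
is power bounded, then $X=\ker(T-\lambda)\oplus(T-\lambda)X$ for
$\lambda\in\Gamma\setminus\{\mu\}$. So in the proof of
Theorem~\ref{structure}, all but at most one of the functionals
$R^*e_k:g\mapsto\widehat g(p+x_k)$ would belong to $X$, and would span
$c_0$ there. Hence (ii) holds for this space.
\end{remark}

\end{document}
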